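\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Example}[thm]{Example}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{example}{\begin{Example}\rm}{\end{Example}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\sub}{\subseteq}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{{\rm id}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\supp}{{\rm supp}\,}

\begin{document}
\begin{center}
{\Large\bf Smooth and Analytic Classification\\[1mm] of Direct Limit Manifolds}
\end{center}
\begin{center}
Claude\\
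Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We classify the smooth manifolds modelled on the space $\R^\infty$ of finite
real sequences: every homotopy equivalence between them is homotopic to a
diffeomorphism. Real analytic structures behave differently. For ascending
unions of closed finite-dimensional analytic submanifolds, we show that the
proper homotopy type of the defining sequence is a complete invariant, and
that every such type occurs. Hence the uniqueness of analytic structures, due
to Morrey and Grauert in finite dimensions, fails for $\R^\infty$-manifolds.
The sphere $\Sp^\infty$ is smoothly but not analytically diffeomorphic to
$\R^\infty$, and the smooth manifold $\R^\infty$ carries a continuum of
inequivalent analytic structures. As analytic manifolds, connected
infinite-dimensional direct limit Lie groups are classified by their homotopy
type and one number.

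\section*{Introduction}
In this paper, we determine when two manifolds modelled on
$\R^\infty=\bigcup_n\R^n$ are diffeomorphic. Typical examples are the sphere
$\Sp^\infty=\bigcup_n\Sp^n$, the infinite Grassmannians, and the groups
${\rm U}(\infty)$ and ${\rm GL}_\infty(\C)$ (see \cite[\S47]{KM}). More
generally, an ascending union of finite-dimensional manifolds or Lie groups of
unbounded dimension is a manifold modelled on~$\R^\infty$. It is real analytic,
in the sense of convenient calculus, if the steps and the inclusion maps are
(\cite{Gl}; see also \cite{GN}). Our goal is to classify such manifolds in both
the smooth and the analytic category.\\[3mm]
{\bf Earlier work.}
In finite dimensions the two problems coincide: a smooth manifold has an
analytic structure, which is unique up to analytic diffeomorphism (\cite{W2},
\cite{Mo}, \cite{Gr}). Smooth separable Hilbert manifolds are classified by
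their homotopy type (\cite{BK}, \cite{EE}). The unit sphere of an
infinite-dimensional Hilbert space is diffeomorphic to the whole space
\cite{Be}, even analytically \cite{Do}; for recent work on analytic
diffeomorphisms of open subsets of Hilbert space, see \cite{Wa}.

For the model space $\R^\infty$, Heisey proved that topological manifolds embed
as open subsets and are classified by their homotopy type (\cite{H1},
\cite{H2}). Sakai gave a short proof \cite{S1} and settled the piecewise linear
case \cite{S2}. The smooth homotopy theory of such manifolds is covered by
\cite{Ki}, but it does not produce diffeomorphisms. As far as we know, the
smooth and analytic classification problems have remained open. The Hilbert
space methods rely on flows and on the Inverse Function Theorem, which are not
available on~$\R^\infty$.\\[3mm]
{\bf The smooth case.}
We show that every homotopy equivalence between smooth $\R^\infty$-manifolds is
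homotopic to a diffeomorphism (Theorem~\ref{smoothclass}). The manifolds are
not assumed to be direct limits. It turns out that they always are, and that
they are diffeomorphic to open subsets of $\R^\infty$
(Corollary~\ref{openemb}).\\[3mm]
{\bf The analytic case.}
Call an analytic manifold {\em strict\/} if it is the direct limit of connected
finite-dimensional analytic manifolds, each a closed submanifold of the next.
All the examples named above are strict, and so are the connected open subsets
of~$\R^\infty$. Our main result (Theorem~\ref{anclass}) says that two strict
manifolds are analytically diffeomorphic if and only if their defining
sequences are equivalent up to {\em proper\/} homotopy. Moreover, every
sequence of connected manifolds and proper maps occurs, up to equivalence.

Thus an analytic structure remembers behaviour at infinity which the smooth
structure forgets. For example, the manifolds
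\[
\Sp^\infty,\quad \Sp^\infty\times\R,\quad \Sp^\infty\times\R^2,\quad\ldots,
\quad\R^\infty
\]
are all smoothly diffeomorphic, but no two of them are analytically
diffeomorphic. There are $2^{\aleph_0}$ open subsets of $\R^\infty$ with the
same two properties (Corollary~\ref{exotic}).\\[3mm]
{\bf Direct limit groups.}
Every connected, infinite-dimensional direct limit $G$ of a sequence of
finite-dimensional Lie groups is strict. As an analytic manifold, it is
classified by its homotopy type and a number $d(G)\in\N_0\cup\{\infty\}$, the
codimension of a union of maximal compact subgroups (Theorem~\ref{groups}). For
instance, ${\rm U}(\infty)$ and ${\rm GL}_\infty(\C)$ are smoothly but not
analytically diffeomorphic.\\[3mm]
{\bf Methods and scope.}
Our diffeomorphisms are unions of embeddings, which are extended alternately in
the two directions. This scheme is the one Sakai used for homeomorphisms
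\cite{S1}; compare also Mazur's stable diffeomorphisms \cite{Ma}. The new work
lies in the extension steps (Propositions~\ref{smoothext} and~\ref{anext}) and
in identifying the analytic invariant.

There are analytic $\R^\infty$-manifolds which are not strict
(Example~\ref{shift}), and we do not classify these. The analytic
diffeomorphisms we construct are analytic in the convenient sense, and we do
not claim that they extend to complexifications. The non-existence statements
hold a fortiori for that stronger notion.

\section{Basic definitions and facts}
Finite-dimensional manifolds are assumed Hausdorff, second countable and
without boundary. ``Analytic'' means real analytic. We write $I:=[0,1]$.

\begin{numba}\label{calc}
{\bf Calculus on $\R^\infty$.}
We give $\R^\infty$ the final topology with respect to the subspaces $\R^n$. It
is a locally convex space, and each compact subset lies in some $\R^n$. An open
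subset $U$ carries the final topology with respect to the sets $U\cap\R^n$.

A map $f\colon U\to\R^\infty$ is called {\em smooth\/} (resp., {\em
analytic\/}) if each restriction $f|_{U\cap\R^n}$ is, locally, a smooth (resp.,
analytic) map into some $\R^m$. This is the usual notion of smoothness, and it
is analyticity in the convenient sense of \cite{KM}; see \cite[Lemmas 1.7 and
1.9]{Gl}. The same definitions apply with $\R^d$ or $\R^\infty\times\R^d$ in
place of~$\R^\infty$.

An {\em $\R^\infty$-manifold\/} is a connected, paracompact Hausdorff manifold
modelled on $\R^\infty$. Charts are maps $\phi\colon U\to\phi(U)\sub\R^\infty$.
\end{numba}

\begin{la}\label{komega}
Let $M$ be an $\R^\infty$-manifold.
\begin{itemize}
\item[\rm(a)] There is an ascending sequence of compact subsets of $M$ such
that every compact subset of $M$ lies in one of them.
\item[\rm(b)] A map on $M$, or on $M\times I$, is continuous if its restriction
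to each compact set is continuous.
\end{itemize}
\end{la}
\begin{proof}
Take a locally finite cover of $M$ by chart domains. Each of these is
$\sigma$-compact, and so meets only countably many others. As $M$ is connected,
the cover is countable. Assertion (a) holds for open subsets of $\R^\infty$,
and each compact subset of $M$ is a finite union of compact subsets of members
of the cover. This gives (a). Assertion (b) is local. It holds because
$U\times I$ carries the final topology with respect to the locally compact
spaces $(U\cap\R^n)\times I$, for $U\sub\R^\infty$ open.
\end{proof}

\begin{numba}\label{tower}
{\bf Towers.}
A {\em tower\/} is a sequence $M_1\sub M_2\sub\cdots$ of connected
finite-dimensional analytic manifolds, with $\dim M_n\to\infty$, such that
$M_n$ is a closed analytic submanifold of $M_{n+1}$. Its {\em limit\/} is
$M:=\bigcup_nM_n$, with the final topology. By \cite[1.6, Lemma 1.7, Theorem
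3.1, Propositions 3.4, 3.6 and 3.8]{Gl}, $M$ is an analytic
$\R^\infty$-manifold with the following properties.
\begin{itemize}
\item[(T1)] Each $M_n$ is closed in $M$ and carries the induced topology. Every
compact subset of $M$ lies in some $M_n$.
\item[(T2)] A map from $M$ to an analytic manifold is analytic if and only if
its restriction to each $M_n$ is analytic.
\item[(T3)] An analytic map from a finite-dimensional manifold to $M$ is,
locally, an analytic map into some $M_n$.
\end{itemize}
An analytic $\R^\infty$-manifold is {\em strict\/} if it is analytically
diffeomorphic to the limit of a tower.

Limits are compatible with products and with open subsets \cite[Propositions
3.3, 3.7 and 3.8]{Gl}. In particular, a connected open set $U\sub\R^\infty$ is
strict: it is the limit of the connected components of a fixed point in the
sets $U\cap\R^n$.
\end{numba}

\begin{numba}\label{propeq}
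{\bf Proper equivalence.}
A homotopy is {\em proper\/} if it is a proper map on $P\times I$. A {\em
proper sequence\/} $P_1\to P_2\to\cdots$ consists of connected
finite-dimensional manifolds and proper continuous maps. Towers are examples.

Two proper sequences $(P_n)$ and $(Q_n)$ are {\em properly equivalent\/} if,
after passing to subsequences, there are proper maps
\[
f_n\colon P_n\to Q_n\quad\mbox{and}\quad g_n\colon Q_n\to P_{n+1}
\]
such that $g_n\circ f_n$ and $f_{n+1}\circ g_n$ are properly homotopic to the
bonding maps. This means that the sequences are isomorphic as ind-objects of
the proper homotopy category (cf.\ \cite{EH}). It is an equivalence relation,
compatible with products. Since cohomology with compact supports is a functor
on that category, the groups
\[
E^q\;:=\;\varprojlim_n H^q_c(P_n;\Z)
\]
depend only on the equivalence class.
\end{numba}

\begin{numba}\label{tools}
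{\bf Analytic manifolds of finite dimension.}
Let $P$ be such a manifold and $A\sub P$ a closed analytic submanifold. We use
three classical facts.
\begin{itemize}
\item[(A1)] $P$ embeds as a closed analytic submanifold of some $\R^q$
\cite{Gr}. The nearest point map $\rho$ is then an analytic retraction of an
open neighbourhood onto $P$.
\item[(A2)] If $u\colon P\to\R^k$ and $\delta\colon P\to\,]0,\infty[$ are
continuous, there is an analytic map $w\colon P\to\R^k$ with $|w-u|<\delta$
(\cite{W1} and (A1)).
\item[(A3)] Every analytic function on $A$ extends analytically to $P$, and $A$
is the zero set of an analytic function on $P$ (\cite{Ca} and (A1)).
\end{itemize}
\end{numba}

\section{Extension of smooth embeddings}
In this section, $M$ and $N$ are smooth $\R^\infty$-manifolds. We show that an
embedding of a compact set into $N$ extends to a larger compact set whenever it
extends continuously.

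A map on a subset $K$ of a manifold is called {\em smooth\/} if, near each
point of $K$, it is the restriction of a smooth map on an open set. It is an
{\em embedding\/} if it is smooth and injective, and its inverse is smooth on
the image. Both classes are closed under composition and restriction.

\begin{la}\label{compact}
Let $K\sub M$ be compact.
\begin{itemize}
\item[\rm(a)] Every open cover of $K$ has a finite subordinate partition of
unity consisting of smooth functions on $K$.
\item[\rm(b)] Every smooth map from a compact subset of $K$ to $\R^d$ extends
smoothly to $K$. Every continuous map $K\to\R^d$ is a uniform limit of smooth
maps.
\item[\rm(c)] There is an embedding $\Phi\colon K\to\R^d$, for some $d$.
\item[\rm(d)] Given $\Phi$ as in {\rm(c)}, there are an open neighbourhood
$W\sub\R^d$ of $\Phi(K)$ and a smooth map $r\colon W\to M$ with
$r\circ\Phi=\id_K$.
\item[\rm(e)] A map $M\to N$ is smooth if its restriction to each compact set
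is smooth.
\end{itemize}
\end{la}
\begin{proof}
Write $\pr_n\colon\R^\infty\to\R^n$ for the projection.

(a) Given $x\in K$, choose a compact neighbourhood $S$ of $x$ in $K$ which lies
in a member of the cover and in the domain of a chart $\phi$. Then
$\phi(S)\sub\R^n$ for some $n$. Let $\beta\geq0$ be a smooth function on $\R^n$
with $\beta(\phi(x))>0$, whose support misses the image of the boundary of $S$
in $K$. The function which equals $\beta\circ\pr_n\circ\phi$ on $S$ and
vanishes on $K\setminus S$ is smooth. Choose finitely many such functions with
positive sum, and divide by the sum.

(b) Patch local extensions, resp.\ constants, by means of (a).

(c) Let $\chi_1,\ldots,\chi_k$ be a smooth partition of unity on $K$ such that
$\supp\chi_i$ lies in the domain of a chart $\phi_i$. Choose $n$ with
$\phi_i(\supp\chi_i)\sub\R^n$ for all $i$, and put
$\Phi:=(\chi_i,\;\chi_i\cdot\pr_n\circ\phi_i)_{i\leq k}$. Write points of the
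target as $(a_i,b_i)_{i\leq k}$. Where $a_i>0$, the inverse of $\Phi$ is given
by $\phi_i^{-1}(b_i/a_i)$.

(d) Put $A:=\Phi(K)$ and $f:=\Phi^{-1}$. Call a compact set $B\sub A$ {\em
good\/} if there is a smooth map $F\colon V\to M$ on an open neighbourhood
$V\sub\R^d$ of $B$ with $F=f$ on $V\cap A$. The set $A$ is a finite union of
good sets $B'$ whose maps $F'\colon V'\to M$ take values in the domain $U$ of
some chart $\phi$ with convex image. So it suffices to show that $B\cup B'$ is
good whenever $B$ is good.

Choose a smooth function $\chi\colon\R^d\to I$ which equals $1$ near $B'$ and
has compact support in $V'$. Consider the maps
\[
\begin{array}{ll}
F' & \mbox{on the interior of $\{\chi=1\}$,}\\[1mm]
F & \mbox{on $V\setminus\supp\chi$,}\\[1mm]
\phi^{-1}\circ\big((1-\chi)\,\phi\circ F+\chi\,\phi\circ F'\big)
& \mbox{on $V'\cap F^{-1}(U)$.}
\end{array}
\]
They agree on overlaps, and they agree with $f$ on $A$. Their domains cover
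$B\cup B'$, because $F(x)=f(x)=F'(x)\in U$ for $x\in B\cap\supp\chi$.

(e) The map is continuous by Lemma~\ref{komega}. In charts, restrict it to
closed balls in $\R^n$ and apply {\bf\ref{calc}}.
\end{proof}

\begin{la}\label{hep}
Let $X\sub Y$ be compact metrizable spaces.
\begin{itemize}
\item[\rm(a)] Every continuous map $(Y\times\{0\})\cup(X\times I)\to N$ extends
continuously to $Y\times I$.
\item[\rm(b)] If $Y\sub M$, then every continuous map $u\colon Y\to N$ with
$u|_X$ smooth is homotopic relative to $X$ to a smooth map.
\end{itemize}
\end{la}
\begin{proof}
Apply Lemma~\ref{compact}\,(c) and (d) to the compact image of the given map.
Composing with $\Phi$, and afterwards with $r$, we may replace $N$ by an open
set $W\sub\R^d$. Now (a) is Borsuk's Homotopy Extension Theorem.

For (b), let $\delta>0$ be less than the distance from $u(Y)$ to
$\R^d\setminus W$. By Lemma~\ref{compact}, there are smooth maps
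$a,b\colon Y\to\R^d$ with $a|_X=u|_X$ and $|b-u|<\delta$. There is also a
smooth function $\chi\colon Y\to I$ with $\chi|_X=1$ and support in
$\{|a-u|<\delta\}$. The linear homotopy from $u$ to $\chi a+(1-\chi)b$ stays in
$W$ and is stationary on $X$.
\end{proof}

The next lemma provides room around a compact set. It takes the place of
tubular neighbourhoods and general position.

\begin{la}\label{room}
For every compact set $L\sub N$ and every $d\in\N$, there is an embedding
$s\colon L\times[-1,1]^d\to N$ such that $s(y,0)=y$ for all $y\in L$.
\end{la}
\begin{proof}
By iteration, it suffices to treat $d=1$.\vspace{1mm}

{\bf Step 1.} {\em Let $S_0\sub S$ be compact subsets of $N$, where $S_0$ lies
in the domain $U$ of a chart $\phi$. Then
$\Gamma:=(S\times\{0\})\cup(S_0\times[-1,1])$ has an embedding $\sigma$ into
$N$ with $\sigma(y,0)=y$.}

Choose a compact neighbourhood $S_1\sub U$ of $S_0$ in $S$, and $n$ with
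$\phi(S_1)\sub\R^n$. Let $S_2$ be the closure of $S\setminus S_1$; it is
compact and disjoint from $S_0$. For $(y,t)\in\Gamma$, define
\[
\sigma(y,t):=\phi^{-1}\big(\phi(y)+\ve t\,e_{n+1}\big)\;\;\mbox{if $y\in U$,}
\qquad \sigma(y,t):=y\;\;\mbox{if $y\notin S_0$.}
\]
If $\ve>0$ is small, then $\sigma$ is well defined and smooth, and the compact
set $T:=\sigma(S_0\times[-1,1])$ lies in $U\setminus S_2$.

Let $z=\sigma(y,t)$. If $z\notin T$, then $(y,t)=(z,0)$. If
$z\in U\setminus S_2$, then $y\in S_1$, and hence
\[
y=\phi^{-1}(\pr_n\phi(z)),\qquad t=\ve^{-1}\phi(z)_{n+1}.
\]
The open sets $N\setminus T$ and $U\setminus S_2$ cover $N$. So $\sigma$ is
injective, with a smooth inverse.\vspace{1mm}

{\bf Step 2.} Let $\chi_1,\ldots,\chi_k$ be a smooth partition of unity on $L$
such that $L_i:=\supp\chi_i$ lies in a chart domain $U_i$. For $0\leq j\leq k$,
put
\[
\Gamma_j:=\{(y,u)\in L\times[-1,1]^j\colon\mbox{$u_i=0$ whenever
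$y\notin L_i$}\}.
\]
We construct embeddings $\sigma_j\colon\Gamma_j\to N$ with $\sigma_j(y,0)=y$,
starting from the inclusion map of $\Gamma_0=L$.

Given $\sigma_j$ with $j<k$, let
$\Gamma_j':=\{(y,u)\in\Gamma_j\colon y\in L_{j+1}\}$. Replacing $\sigma_j(y,u)$
by $\sigma_j(y,\delta u)$ for a small $\delta>0$, we may assume that
$\sigma_j(\Gamma_j')\sub U_{j+1}$. Apply Step~1 to $S:=\sigma_j(\Gamma_j)$ and
$S_0:=\sigma_j(\Gamma_j')$, and put
$\sigma_{j+1}(y,u,t):=\sigma(\sigma_j(y,u),t)$.

Finally, $(y,t)\mapsto(y,t\chi_1(y),\ldots,t\chi_k(y))$ embeds $L\times[-1,1]$
in $\Gamma_k$, since $t$ is the sum of the last $k$ coordinates. Let $s$ be the
composition of this map with $\sigma_k$.
\end{proof}

\begin{prop}[Smooth Extension]\label{smoothext}
Let $X\sub Y\sub M$ be compact, and let $u\colon Y\to N$ be a continuous map
such that $u|_X$ is an embedding. Then $u$ is homotopic relative to $X$ to an
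embedding.
\end{prop}
\begin{proof}
By Lemma~\ref{hep}\,(b), we may assume that $u$ is smooth. Put $L:=u(Y)$ and
choose an embedding $\Phi\colon Y\to\R^d$. By Lemma~\ref{compact}\,(b), the map
$\Phi\circ(u|_X)^{-1}$ extends to a smooth map $\Psi\colon L\to\R^d$. Then
\[
h\;:=\;\Phi-\Psi\circ u
\]
vanishes on $X$. Moreover, $(u,h)\colon Y\to L\times\R^d$ is an embedding, with
inverse $(y,v)\mapsto\Phi^{-1}(v+\Psi(y))$.

Choose $c>0$ with $c\,h(Y)\sub[-1,1]^d$, and take $s$ from Lemma~\ref{room}.
The maps $s\circ(u,tch)$, for $t\in I$, form a homotopy relative to $X$ from
$u$ to an embedding.
\end{proof}

\section{Classification of smooth manifolds}
To control the homotopy class of our diffeomorphism, we extend homotopies along
with the embeddings.

\begin{la}\label{help}
Let $f\colon M\to N$ be a homotopy equivalence of smooth $\R^\infty$-manifolds,
and let $X\sub Y$ be compact subsets of a smooth $\R^\infty$-manifold. Let
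$u\colon X\to M$ be an embedding, $v\colon Y\to N$ a continuous map, and $H$ a
homotopy from $f\circ u$ to $v|_X$. Then $u$ extends to an embedding
$\bar u\colon Y\to M$ such that $H$ extends to a homotopy from $f\circ\bar u$
to $v$.
\end{la}
\begin{proof}
We write $*$ for the concatenation of homotopies, a superscript $-$ for
reversal, and $\sim$ for homotopy of homotopies relative to the end points. By
Vogt's Lemma \cite{Vo}, there are a map $g\colon N\to M$, a homotopy $\alpha$
from $\id_M$ to $gf$, and a homotopy $\beta$ from $\id_N$ to $fg$ such that
$f\alpha\sim\beta f$.

The homotopy $\alpha u*gH$ leads from $u$ to $gv|_X$. By
Lemma~\ref{hep}\,(a), it extends to a homotopy from some continuous extension
of $u$ to $gv$. By Proposition~\ref{smoothext}, that extension is homotopic
relative to $X$ to an embedding $\bar u$. We thus obtain a homotopy $G$ from
$\bar u$ to $gv$ with $G|_X\sim\alpha u*gH$.

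Now $H':=fG*(\beta v)^-$ leads from $f\bar u$ to $v$. Over $X$, we have
\[
H'\;\sim\;f\alpha u*fgH*(\beta v)^-\;\sim\;\beta fu*fgH*(\beta v)^-\;\sim\;H .
\]
Apply Lemma~\ref{hep}\,(a) to the subspace $(X\times I)\cup(Y\times\{0,1\})$ of
$Y\times I$. This deforms $H'$ into an extension of $H$ with the same end
points.
\end{proof}

\begin{thm}\label{smoothclass}
Every homotopy equivalence $f\colon M\to N$ between smooth
$\R^\infty$-manifolds is homotopic to a smooth diffeomorphism.
\end{thm}
\begin{proof}
Consider triples $(K,h,H)$, where $K\sub M$ is compact, $h\colon K\to N$ is an
embedding, and $H$ is a homotopy from $h$ to $f|_K$. The empty triple is an
example. A triple can be extended in two ways.\vspace{1mm}

{\em Enlarging the domain.} Let $K'\supseteq K$ be compact. Apply
Lemma~\ref{help} to the homotopy equivalence $\id_N$, with $u:=h$ and
$v:=f|_{K'}$. We obtain an extension with domain $K'$.\vspace{1mm}

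{\em Enlarging the image.} Let $L'\supseteq h(K)$ be compact. Apply
Lemma~\ref{help} to $f$, with $u:=h^{-1}$, the inclusion map $v\colon L'\to N$,
and the homotopy $H^-h^{-1}$. Inverting the resulting embedding $\bar u$, we
obtain an extension with domain $\bar u(L')$ and image $L'$.\vspace{1mm}

Alternate these steps along sequences in $M$ and $N$ as in
Lemma~\ref{komega}\,(a). The union of the embeddings is a bijection
$h\colon M\to N$. Both $h$ and $h^{-1}$ are smooth on each compact set, and
hence smooth by Lemma~\ref{compact}\,(e). The union of the homotopies is
continuous by Lemma~\ref{komega}\,(b).
\end{proof}

\begin{cor}\label{openemb}
Every smooth $\R^\infty$-manifold is diffeomorphic to an open subset of
$\R^\infty$, and hence to the limit of a tower. Every topological
$\R^\infty$-manifold has a smooth structure, which is unique up to
diffeomorphism.
\end{cor}
\begin{proof}
By \cite{H2}, every topological $\R^\infty$-manifold is homeomorphic to an open
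subset of $\R^\infty$. Now use Theorem~\ref{smoothclass} and {\bf\ref{tower}}.
\end{proof}

\section{Extension of analytic embeddings}
Analytic maps cannot be modified on small sets, so compact sets are now
replaced by whole closed submanifolds. All manifolds in this section are
analytic and finite-dimensional.

We repeatedly use the following remark. If $Q$ is closed in $\R^q$, then a
homotopy of maps into $Q$ is proper provided it stays within bounded distance
of a fixed proper map.

\begin{la}\label{interpol}
Let $A\sub B$ be a closed analytic submanifold (possibly empty), and let
$j\colon A\to Q$ be analytic. Let $f\colon B\to Q$ be a proper continuous map
such that $f|_A$ is properly homotopic to $j$. Then $f$ is properly homotopic
to an analytic map which extends $j$.
\end{la}
\begin{proof}
Triangulate the pair $(B,A)$. The standard retraction of $B\times I$ onto
$(B\times\{0\})\cup(A\times I)$ preserves $\sigma\times I$ for each simplex
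$\sigma$, and so it is proper. After a proper homotopy, we may therefore assume
that $f|_A=j$.

Embed $Q$ in $\R^q$, with a retraction $\rho$ as in (A1). Choose a continuous
function $\delta\colon B\to\,]0,\frac12]$ such that $\rho$ is defined on the
ball of radius $\delta(x)$ around $f(x)$, for each $x\in B$. By (A3), there are
an analytic extension $J\colon B\to\R^q$ of $j$ and an analytic function
$\theta$ on $B$ with zero set $A$.

Let $\kappa\colon B\to I$ be a continuous function which vanishes near $A$ and
equals $1$ where $|f-J|\geq\delta/2$. Then $u:=\kappa(f-J)/\theta$, extended by
zero on $A$, is continuous. By (A2), there is an analytic map $w$ with
$|w-u|<\delta/(2+2|\theta|)$. The analytic map $F:=J+\theta w$ extends $j$, and
\[
|F-f|\;\leq\;|\theta|\,|w-u|+(1-\kappa)\,|f-J|\;<\;\delta .
\]
The maps $\rho\circ((1-t)f+tF)$ stay within distance $1$ of $f$. They form a
proper homotopy from $f$ to the analytic extension $\rho\circ F$ of $j$.
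\end{proof}

\begin{la}\label{anroom}
Let $P\sub Q\sub\R^q$ be closed analytic submanifolds with
$\dim Q\geq2\dim P+d$. Then there is an injective analytic immersion
$s\colon P\times\R^d\to Q$ such that $s(y,0)=y$ and $|s(y,v)-y|\leq1$ for all
$y$ and $v$.
\end{la}
\begin{proof}
Let $\nu_y$ be the orthogonal complement of $T_yP$ in $T_yQ$. These spaces form
an analytic subbundle $\nu$ of $P\times\R^q$, of rank at least $\dim P+d$. A
vector bundle whose rank exceeds the dimension of the base has a nowhere
vanishing continuous section. Hence $\nu$ has $d$ continuous sections which are
linearly independent at each point. Approximate them by analytic maps into
$\R^q$ using (A2), and project orthogonally onto $\nu$. This gives pointwise
independent analytic sections $X_1,\ldots,X_d$.

Let $\rho$ be the nearest point retraction onto $Q$. By the Tubular
Neighbourhood Theorem \cite[Chapter 4, \S5]{Hi}, the analytic map
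$(y,w)\mapsto\rho(y+w)$ takes an open neighbourhood $\Omega\sub\nu$ of the zero
section diffeomorphically onto an open subset of $Q$. We may assume that
$|w|<\frac12$ on $\Omega$. By (A2), there is an analytic function $\ve>0$ on
$P$ such that $(y,\sum_iv_iX_i(y))\in\Omega$ whenever $|v|\leq\ve(y)$. Put
\[
s(y,v)\;:=\;\rho\Big(y+\frac{\ve(y)}{\sqrt{1+|v|^2}}\,
\sum_{i=1}^dv_iX_i(y)\Big).
\]
This map has the required properties.
\end{proof}

\begin{prop}[Analytic Extension]\label{anext}
Let $(N_n)$ be a tower, $A\sub B$ a closed analytic submanifold (possibly
empty), and $j\colon A\to N_\ell$ a closed analytic embedding. Let
$f\colon B\to N_\ell$ be a proper continuous map such that $f|_A$ is properly
homotopic to $j$. Then, for all large $m$, the map $j$ extends to a closed
analytic embedding $B\to N_m$ which is properly homotopic to $f$ in $N_m$.
\end{prop}
\begin{proof}
By Lemma~\ref{interpol}, we may assume that $f$ is analytic and $f|_A=j$.
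Choose an analytic embedding $\Phi\colon B\to\R^d$. Since $j(A)$ is a closed
analytic submanifold of $N_\ell$, the map $\Phi\circ j^{-1}$ extends to an
analytic map $\Psi\colon N_\ell\to\R^d$, by (A3). Then $h:=\Phi-\Psi\circ f$
vanishes on $A$. As $\Phi=h+\Psi\circ f$, the map
$(f,h)\colon B\to N_\ell\times\R^d$ is an injective immersion.

Let $\dim N_m\geq2\dim N_\ell+d$. Embed $N_m$ as a closed submanifold of some
$\R^q$, and take $s\colon N_\ell\times\R^d\to N_m$ from Lemma~\ref{anroom}. The
maps $s\circ(f,th)$, for $t\in I$, agree with $j$ on $A$ and stay within
distance $1$ of $f$. So they form a proper homotopy starting at $f$. It ends in
a proper injective analytic immersion, which is a closed analytic embedding.
\end{proof}

\section{Classification of strict analytic manifolds}
We begin with the observation responsible for all differences from the smooth
case.

\begin{la}\label{identity}
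Let $N$ be the limit of a tower $(N_n)$, and let $P$ be a connected
finite-dimensional analytic manifold. Then every analytic map $f\colon P\to N$
is an analytic map into some $N_m$.
\end{la}
\begin{proof}
Let $O_m$ be the interior of $f^{-1}(N_m)$. By (T3), some $O_m$ is non-empty.
Let $x$ lie in its closure. Then $f(x)\in N_m$ by (T1), and $f$ maps a
neighbourhood $V$ of $x$ analytically into some $N_\ell$ with $\ell\geq m$.

Near $f(x)$, the submanifold $N_m\sub N_\ell$ is the zero set of an analytic
map $\theta$. After shrinking $V$, we may assume that $V$ is connected and that
$\theta\circ f$ is defined on $V$. This map vanishes on the non-empty open set
$V\cap O_m$, and hence on $V$. Thus $x\in O_m$. So $O_m$ is open and closed,
whence $O_m=P$. Analyticity as a map into $N_m$ follows from (T3).
\end{proof}

\begin{thm}\label{anclass}
\begin{itemize}
\item[\rm(a)] The limits $M$ and $N$ of two towers $(M_n)$ and $(N_n)$ are
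analytically diffeomorphic if and only if the towers are properly equivalent.
\item[\rm(b)] Every proper sequence is properly equivalent to a tower.
\end{itemize}
Thus strict $\R^\infty$-manifolds, up to analytic diffeomorphism, correspond
bijectively to proper sequences, up to proper equivalence.
\end{thm}
\begin{proof}
(a) {\em Necessity.} Let $h\colon M\to N$ be an analytic diffeomorphism. By
Lemma~\ref{identity}, $h$ maps each $M_k$ into some $N_\ell$, and $h^{-1}$ maps
each $N_\ell$ into some $M_{k'}$. These restrictions are proper by (T1), and
their compositions are inclusion maps. So the towers are properly
equivalent.\vspace{1mm}

{\em Sufficiency.} Passing to a subsequence does not change the limit. We may
therefore assume that there are proper maps $f_n\colon M_n\to N_n$ and
$g_n\colon N_n\to M_{n+1}$ as in {\bf\ref{propeq}}. Write $\simeq$ for proper
homotopy and $\iota$ for inclusion maps. Then
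$f_{n+1}|_{M_n}\simeq f_{n+1}g_nf_n\simeq f_n$ in $N_{n+1}$, and likewise
$g_{n+1}|_{N_n}\simeq g_n$ in $M_{n+2}$. Consequently,
\begin{equation}\label{ladder}
g_b\circ f_a\simeq\iota\;\;\mbox{in $M_{b+1}$ if $a\leq b$,}\qquad
f_a\circ g_b\simeq\iota\;\;\mbox{in $N_a$ if $a>b$.}
\end{equation}

We construct integers $1=a_1\leq b_1<a_2\leq b_2<\cdots$ and closed analytic
embeddings
\[
F_i\colon M_{a_i}\to N_{b_i},\qquad G_i\colon N_{b_i}\to M_{a_{i+1}}
\]
such that
\[
F_i\simeq f_{a_i},\qquad G_i\simeq g_{b_i},\qquad G_i\circ F_i=\iota,\qquad
F_{i+1}\circ G_i=\iota .
\]
Proposition~\ref{anext}, with $A=\emptyset$, provides $F_1$.

Suppose that $F_i$ is given. Put $B:=N_{b_i}$ and $A:=F_i(M_{a_i})$, and let
$j:=F_i^{-1}\colon A\to M_{b_i+1}$. By (\ref{ladder}), we have
$g_{b_i}\circ F_i\simeq\iota$, that is, $g_{b_i}|_A\simeq j$. So
Proposition~\ref{anext} provides $a_{i+1}$ and $G_i$.

Next, put $B:=M_{a_{i+1}}$ and $A:=G_i(N_{b_i})$, and let
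$j:=G_i^{-1}\colon A\to N_{a_{i+1}}$. By (\ref{ladder}), we have
$f_{a_{i+1}}|_A\simeq j$. So Proposition~\ref{anext} provides $b_{i+1}$ and
$F_{i+1}$.

On $M_{a_i}$ we have $F_{i+1}=F_{i+1}\circ G_i\circ F_i=F_i$. Likewise,
$G_{i+1}$ extends $G_i$. The unions $\bigcup_iF_i$ and $\bigcup_iG_i$ are
mutually inverse, and they are analytic by (T2).\vspace{1mm}

(b) Let $p_n\colon P_n\to P_{n+1}$ be the bonding maps, and give each $P_n$ an
analytic structure \cite{W2}. We define $M_n:=P_n\times\Sp^{k_n}$ recursively,
starting with $k_1:=1$. The projection $f_n\colon M_n\to P_n$ is proper. By
Lemma~\ref{interpol}, $p_n\circ f_n$ is properly homotopic to an analytic map
$u_n$. Choose $k_{n+1}>k_n$ and an analytic embedding
$v_n\colon M_n\to\R^{k_{n+1}}\sub\Sp^{k_{n+1}}$. Then
$(u_n,v_n)\colon M_n\to M_{n+1}$ is a closed analytic embedding, and these maps
make $(M_n)$ a tower.

Put $g_n:=(p_n,0)\colon P_n\to M_{n+1}$. Then $f_{n+1}\circ g_n=p_n$. Also
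$g_n\circ f_n\simeq(u_n,v_n)$, because $v_n$ is null-homotopic and the sphere
is compact.
\end{proof}

In particular, the groups $E^q$ from {\bf\ref{propeq}} are invariants $E^q(M)$
of a strict analytic manifold $M$.

\begin{cor}\label{exotic}
\begin{itemize}
\item[\rm(a)] Let $P$ and $Q$ be connected finite-dimensional analytic
manifolds. Then $\Sp^\infty\times P$ and $\Sp^\infty\times Q$ are smoothly
diffeomorphic if and only if $P$ and $Q$ are homotopy equivalent. They are
analytically diffeomorphic if and only if $P$ and $Q$ are properly homotopy
equivalent.
\item[\rm(b)] The manifolds $\R^\infty$ and $\Sp^\infty\times\R^k$, for
$k\in\N_0$, are all smoothly diffeomorphic. No two of them are analytically
diffeomorphic.
\item[\rm(c)] There are $2^{\aleph_0}$ open subsets of $\R^\infty$, each
smoothly diffeomorphic to $\R^\infty$, no two of which are analytically
diffeomorphic.
\end{itemize}
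\end{cor}
\begin{proof}
(a) The smooth assertion follows from Theorem~\ref{smoothclass}, since
$\Sp^\infty$ is contractible. The inclusion $\Sp^n\to\Sp^{n+1}$ is
null-homotopic. Hence the tower $(\Sp^n\times P)$ is properly equivalent to the
constant sequence $P\to P\to\cdots$. Two constant sequences are properly
equivalent exactly when the manifolds are properly homotopy equivalent. Now
apply Theorem~\ref{anclass}.\vspace{1mm}

(b) All these manifolds are contractible. By the proof of (a),
$E^q(\Sp^\infty\times\R^k)=H^q_c(\R^k;\Z)$, which is non-zero precisely for
$q=k$. On the other hand, $E^q(\R^\infty)=0$ for all $q$.\vspace{1mm}

(c) For a non-empty set $S$ of primes, let $\Sigma_S\sub\R^3$ be a solenoid
with first \v{C}ech cohomology group $\Z[1/p\colon p\in S]$. Put
$U_S:=\R^\infty\setminus\Sigma_S$.\footnote{This choice is suggested by
Chapman's Complement Theorem \cite{Ch}, which recovers the shape of a compact
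set from its complement in the Hilbert cube.}

The set $U_S$ is contractible. To see this, write its points as $(x,x')$ with
$x\in\R^3$, and let $\tau$ be the right shift on $\R^\infty$. The linear maps
$(1-t)\id+t\tau$ are injective. So $(x,(1-t)x'+t\tau x')$ deforms $U_S$, within
itself, into the hyperplane on which the fourth coordinate vanishes. From
there, contract along straight lines to $e_4$. By Theorem~\ref{smoothclass},
$U_S$ is smoothly diffeomorphic to $\R^\infty$.

The sets $\R^n\setminus\Sigma_S$, for $n\geq3$, form a tower with limit $U_S$.
The exact sequences
\[
0=H^1_c(\R^n)\longrightarrow\check H^1(\Sigma_S)\longrightarrow
H^2_c(\R^n\setminus\Sigma_S)\longrightarrow H^2_c(\R^n)=0
\]
are compatible with the restriction maps. Hence
$E^2(U_S)\cong\Z[1/p\colon p\in S]$. This group is $p$-divisible if and only if
$p\in S$, so it determines $S$.
\end{proof}

In contrast to Corollary~\ref{openemb}, an analytic $\R^\infty$-manifold need
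not be the limit of a tower.

\begin{example}\label{shift}
Let $V\cong\R^\infty$ be the space of finitely supported sequences indexed by
$\Z$, with shift operator $T$. Let $M$ be the quotient of $\R\times V$ by the
group generated by $(t,x)\mapsto(t+1,Tx)$. It is an analytic vector bundle over
the circle.

An analytic loop in $M$ of degree one over the base lifts to an analytic curve
$(a,x)\colon\R\to\R\times V$ with $x(t+1)=Tx(t)$. By Lemma~\ref{identity}, the
image of $x$ spans a finite-dimensional subspace. This subspace is
$T$-invariant, and hence zero. So every such loop lies in the zero section.

If $M$ were strict, each continuous loop would lie in a step of the tower. By
(A1) and (A2), it could be approximated there by analytic loops. This is
impossible for a loop of degree one which leaves the zero section.
\end{example}

\section{Application to direct limit groups}
Let $G_1\sub G_2\sub\cdots$ be finite-dimensional real Lie groups such that the
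inclusion maps are continuous homomorphisms. We do not assume that $G_n$ is
closed in $G_{n+1}$. The {\em direct limit group\/} $G=\bigcup_nG_n$ is an
analytic Lie group, and it is the direct limit of the $G_n$ as an analytic
manifold \cite[Theorem 4.3]{Gl}. We assume that $G$ is connected and
infinite-dimensional. Then we may assume that each $G_n$ is connected
\cite[Propositions 3.3, 3.5 and 3.8]{Gl}.

Let $H$ be a connected finite-dimensional Lie group. By the
Cartan--Iwasawa--Malcev Theorem \cite[Chapter 14]{HN}, each compact subgroup of
$H$ lies in a maximal compact subgroup $K$. The latter is connected and unique
up to conjugacy, and $H/K$ is diffeomorphic to $\R^{d(H)}$ for some number
$d(H)$.

\begin{la}\label{closed}
$G$ is the limit of a tower of connected Lie groups, each a closed subgroup of
the next.
\end{la}
\begin{proof}
{\em Let $\lambda\colon H\to H'$ be an injective continuous homomorphism of
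connected Lie groups, with dense image. We claim that $d(H')\leq d(H)$, with
equality only if $\lambda$ is an isomorphism.}

The closure of an analytic subgroup is the product of that subgroup and a torus
(\cite{Go}; \cite[\S14.5]{HN}). So $H'=\lambda(H)T$ for a torus $T\sub H'$.
Therefore $H$ acts transitively on the quotient of $H'$ by a maximal compact
subgroup containing $T$. By conjugacy, it does so for every maximal compact
subgroup.

Choose maximal compact subgroups $K\sub H$ and $K'\sub H'$ with
$\lambda(K)\sub K'$. Put $S:=\lambda^{-1}(K')\supseteq K$. Then
$H/S\cong H'/K'$, whence $d(H')\leq d(H)$. The group $S$ is connected, as $H/S$
is simply connected. If $d(H')=d(H)$, then $\dim S=\dim K$ and thus $S=K$. In
this case $\lambda$ is proper, so its image is closed, and $\lambda$ is an
isomorphism. This proves the claim.\vspace{1mm}

For $m\geq n$, let $H_{n,m}$ be the closure of $G_n$ in $G_m$. The inclusion
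map $H_{n,m}\to H_{n,m+1}$ has dense image. By the claim, it is an isomorphism
for all large $m$. Let $H_n$ be the resulting Lie group. Then $H_n$ is closed
in $H_{n+1}$, since both are closed subgroups of $G_m$ for large $m$. We have
$G_n\sub H_n\sub G_m$, with analytic inclusion maps. Hence $(G_n)$ and $(H_n)$
have the same direct limit.
\end{proof}

From now on, we assume that $(G_n)$ is such a tower. Choose maximal compact
subgroups $K_n\sub G_n$ with $K_1\sub K_2\sub\cdots$. Then
$G_n\cap K_{n+1}=K_n$ by maximality. So $X_n:=G_n/K_n$ is a closed submanifold
of $X_{n+1}$. We define
\[
d(G)\;:=\;\lim_{n\to\infty}d(G_n)\;\in\;\N_0\cup\{\infty\}.
\]
The next proof shows that $d(G)$ does not depend on the choices made.

\begin{thm}\label{groups}
Let $G$ and $G'$ be connected, infinite-dimensional direct limit groups.
\begin{itemize}
\item[\rm(a)] $G$ and $G'$ are smoothly diffeomorphic if and only if they are
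homotopy equivalent.
\item[\rm(b)] $G$ and $G'$ are analytically diffeomorphic if and only if they
are homotopy equivalent and $d(G)=d(G')$.
\end{itemize}
\end{thm}
\begin{proof}
Part (a) is a case of Theorem~\ref{smoothclass}. For (b), put
$d:=d(G)$.\vspace{1mm}

{\em A product decomposition.} The principal bundle $G_n\to X_n$ is trivial,
since $X_n$ is contractible. By Tietze's Theorem, $X_n$ is a retract of
$X_{n+1}$. So a continuous section over $X_n$ extends to a continuous section
of $G_{n+1}\to X_{n+1}$. We thus obtain compatible sections $\sigma_n$, which
we may assume to take the base point to $1$. The maps
$(x,k)\mapsto\sigma_n(x)k$ are homeomorphisms $X_n\times K_n\to G_n$ which
commute with the inclusion maps.

If $d<\infty$, then $X_n=X_{n+1}\cong\R^d$ for large $n$. If $d=\infty$, recall
that any two proper maps $\R^a\to\R^b$ with $a<b$ are properly homotopic. Hence
$(X_n)$ is properly equivalent to $(\R^n)$ in that case. In both cases,
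\begin{equation}\label{normal}
(G_n)\;\mbox{ is properly equivalent to }\;\big(\R^{\min(n,d)}\times K_n\big).
\end{equation}

{\em Necessity.} We have $H^q_c(\R^e\times K_n)=H^{q-e}(K_n)$, and $K_n$ is
connected. By (\ref{normal}), $E^q(G)=0$ for $q<d$, and $E^d(G)\cong\Z$ if
$d<\infty$. So $d$ is an invariant of the analytic manifold $G$, by
Theorem~\ref{anclass}.\vspace{1mm}

{\em Sufficiency.} Put $K:=\bigcup_nK_n$. The product decomposition gives a
continuous retraction $\pi\colon G\to K$. Every map $u$ from a compact space to
$G$ is homotopic to $\pi\circ u$, since it takes values in some
$X_n\times K_n$. Define $K'_n$, $K'$ and $\pi'$ in the same way for $G'$.

Let $f\colon G\to G'$ and $g\colon G'\to G$ be homotopy inverses. Put
$a:=\pi'\circ f|_K$ and $b:=\pi\circ g|_{K'}$. On each $K_n$, the map
$b\circ a$ is homotopic in $K$ to $\pi\circ g\circ f$, and hence to the
inclusion map. The same holds for $a\circ b$ on each $K_n'$. All these maps and
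homotopies have compact domains. So they are proper, and by (T1) they take
values in finite steps. Thus $(K_n)$ and $(K_n')$ are properly equivalent.

If also $d(G')=d$, then $(G_n)$ and $(G_n')$ are properly equivalent by
(\ref{normal}). Theorem~\ref{anclass} now provides an analytic diffeomorphism
$G\to G'$.
\end{proof}

\begin{example}
The groups ${\rm U}(\infty)\times\R^k$, for $k\in\N_0$, and
${\rm GL}_\infty(\C)$ are all homotopy equivalent. So they are all
diffeomorphic to the same open subset of $\R^\infty$. Their invariants $d$ are
$k$ and $\infty$, respectively. Hence no two of them are analytically
diffeomorphic.
\end{example}

\end{document}
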